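\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{AbcTheorem}{Theorem}
\renewcommand{\theAbcTheorem}{\Alph{AbcTheorem}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\uAut}{\underline{\mathrm{Aut}}}
\newcommand{\SAut}{\mathrm{SAut}}
\newcommand{\Comm}{\mathrm{Comm}}
\newcommand{\AComm}{\mathrm{AComm}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\rk}{\mathrm{rk}}

\begin{document}

\title{On the monolith of the commensurator of a free group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
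Let $F$ be a non-abelian free group of finite rank. Barnea, Ershov, Le Boudec, Reid, Vannacci and Weigel showed that the automorphisms of finite index subgroups of $F$ generate a simple subgroup of $\Comm(F)$, that this subgroup is the monolith, and that its index is infinite. We give a short proof of their theorem. Simplicity comes from one commutator identity in a subgroup of index two. Infinite index comes from a homomorphism to $\Z$, defined like the modular homomorphism but with composition length in place of order.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and overview}
Let $G$ be a group. A \emph{virtual isomorphism} of $G$ is an isomorphism $\varphi\colon U\to V$ between two subgroups of finite index. Identify two such maps when they agree on some subgroup of finite index, and write $[\varphi]$ for the class of $\varphi$. Under composition these classes form a group $\Comm(G)$, the \emph{commensurator} of $G$.

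Lubotzky asked whether $\Comm(F)$ is simple when $F$ is a non-abelian free group of finite rank \cite[Problem~20.7.2]{CM}. Recall that the \emph{monolith} of a group is its smallest non-trivial normal subgroup, when there is one. Caprace \cite[Theorem~A.2]{Ca} proved that $\Comm(F)$ has a monolith and that the monolith is simple. Barnea, Ershov, Le Boudec, Reid, Vannacci and Weigel \cite{BELRVW} then identified the monolith and answered the question in the negative. The purpose of this note is to give a simpler proof of their result.

\subsection{The main theorem}

\begin{Definition}
For a finite index subgroup $H$ of $G$, let $\uAut(H)$ be the image of $\Aut(H)$ in $\Comm(G)$. The subgroup generated by all the $\uAut(H)$ is denoted by $\AComm(G)$.
\end{Definition}

\begin{AbcTheorem}[{\cite[Theorem~A]{BELRVW}}]\label{thmA}
Every non-abelian free group $F$ of finite rank has the following two properties.
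\begin{enumerate}
\item The monolith of $\Comm(F)$ is $\AComm(F)$, and this group is simple.
\item The index of $\AComm(F)$ in $\Comm(F)$ is infinite, and $\Comm(F)$ is not virtually simple.
\end{enumerate}
\end{AbcTheorem}

We obtain (1) in the stronger form given in \cite[Theorem~5.4]{BELRVW}; see Theorem~\ref{thm:simple}. Apart from the basic Nielsen--Schreier theory of subgroups of free groups, the proof uses only Nielsen's generators of $\Aut(F)$ and the Jordan--H\"older theorem.

\subsection{Relation to earlier work}
To prove (1), one shows that a non-trivial subgroup $N$ normalized by $\AComm(F)$ contains $\AComm(F)$. We start as in \cite{BELRVW}, with a commutator and a special case of M.~Hall's free factor theorem. These show that $N$ contains a finite index subgroup of $F$.

The main work in \cite{BELRVW} is to pass from inner automorphisms to all automorphisms. That step combines a normal generation result of Bridson and Vogtmann \cite{BV}, a three-case construction of a permutation of a basis lying in $N$, and two further computations comparing the groups $\SAut$ of a free group and of its subgroups \cite[4.3--4.6]{BELRVW}. We replace all of this by Lemma~\ref{lem:key}: an involution of $\la t\ra*B$ that fixes $t$ and preserves $B$ becomes a commutator with $t$ on a subgroup of index two. The underlying device, which compares a transformation with a displaced copy of itself, is classical in simplicity proofs for transformation groups \cite{Hi,Ep}. We have not seen it applied to $\Comm(F)$.

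For (2), the idea of using composition factors is due to \cite{BELRVW}. Le Boudec \cite{LB} turned it into a homomorphism from $\Comm(G)$ to a free abelian group, and went on to determine the quotient $\Comm(F)/\AComm(F)$; he quotes (1) from \cite{BELRVW}. Our homomorphism is the sum of the coordinates of his, and only its construction is new. Both papers work with subnormal subgroups, so they must find subnormal representatives, check that subnormality survives composition, and argue separately for automorphisms of other subgroups. We define a relative composition length for \emph{every} finite index subgroup, which makes these steps unnecessary.

\medskip
\noindent\textbf{Notations.} Throughout, $F$ is free of finite rank at least $2$. A \emph{basis} is a free generating set, and maps are composed from right to left.

\section{Preliminaries on free groups and their commensurators}

Everything in this section is standard.

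\subsection{Bases and automorphisms}
By Schreier's formula, a finite index subgroup $H$ of $F$ is free, with
\begin{equation}\label{eq:schreier}
\rk(H)-1=[F:H]\,(\rk(F)-1).
\end{equation}

\begin{Theorem}[Nielsen; see {\cite[Proposition~I.4.1]{LS}}]\label{thm:nielsen}
Let $L$ be a free group with finite basis $X$. Then $\Aut(L)$ is generated by the automorphisms $\varepsilon_y\colon y\mapsto y^{-1}$ and $\rho_{xy}\colon x\mapsto xy$, where $x,y\in X$ are distinct and the other elements of $X$ are fixed.
\end{Theorem}

The next lemma is the cyclic case of Hall's theorem \cite{Ha}. We include the proof by Stallings' method \cite{St}.

\begin{Lemma}\label{lem:hall}
Every non-trivial $g\in F$ belongs to a basis of some finite index subgroup of $F$.
\end{Lemma}

\begin{proof}
Fix a basis $X$ of $F$. After conjugating, we may assume that $g$ is a cyclically reduced word, say of length $n$. Draw a cycle with $n$ edges, oriented and labelled by elements of $X$, which spells $g$ when read from a vertex $v$. Since $g$ is cyclically reduced, for each $x\in X$ the edges labelled $x$ define a partial injection of the vertex set. Add edges labelled $x$ to extend it to a permutation.

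The resulting graph is a connected $n$-sheeted cover of the rose on $X$, so its fundamental group at $v$ has index $n$ in $F$. The first $n-1$ edges of the cycle form a spanning tree, and the basis element given by the last edge is $g$.
\end{proof}

\subsection{Basic properties of $\Comm(F)$}
Send $g\in F$ to the class of the map $x\mapsto gxg^{-1}$. This homomorphism $F\to\Comm(F)$ is injective, because the centralizer of a non-trivial element is cyclic and so has infinite index. We use it to regard $F$ as a subgroup of $\AComm(F)$. For a virtual isomorphism $\varphi\colon U\to V$ we then have
\begin{equation}\label{eq:conj}
[\varphi]\,u\,[\varphi]^{-1}=\varphi(u)\qquad\text{for all }u\in U,
\end{equation}
since $\varphi(u\,\varphi^{-1}(x)\,u^{-1})=\varphi(u)\,x\,\varphi(u)^{-1}$ for $x\in V$.

Part (b) below is \cite[Lemma~2.22(b)]{BELRVW}, where the case of surface groups is credited to Odden.

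\begin{Lemma}\label{lem:char}
\leavevmode
\begin{itemize}
\item[(a)] For any finite index subgroups $H,K$ of $F$, there is a finite index subgroup $L\subseteq H\cap K$ such that $\rk(L)\geq3$ and $\uAut(K)\subseteq\uAut(L)$.
\item[(b)] $\AComm(F)$ is normal in $\Comm(F)$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) Let $L$ be the intersection of the finitely many subgroups of $K$ of index at most $\max(2,[K:H\cap K])$. It lies in $H\cap K$. It is characteristic in $K$, so $\uAut(K)\subseteq\uAut(L)$. It is a proper subgroup of $K$, so $\rk(L)\geq 3$ by \eqref{eq:schreier}.

(b) Let $\varphi\colon H\to V$ be a virtual isomorphism and $K$ a finite index subgroup. With $L$ as in (a), we have
\[
[\varphi]\,\uAut(K)\,[\varphi]^{-1}\subseteq[\varphi]\,\uAut(L)\,[\varphi]^{-1}=\uAut(\varphi(L)).\qedhere
\]
\end{proof}

\section{Involutions as commutators}

The following identity is the key to simplicity. Geometrically, $\sigma$ lifts to a double cover, where it acts on two copies of $B$. The map $\tau$ acts on one copy only, and the deck transformation moves it to the other.

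\begin{Lemma}\label{lem:key}
Let $L=\la t\ra*B$ be a finite index subgroup of $F$, with $t\neq1$. Suppose that $\sigma\in\Aut(L)$ satisfies $\sigma(t)=t$, $\sigma(B)=B$ and $\sigma^2=1$. Then
\[
[\sigma]=a\,t\,a^{-1}t^{-1}\qquad\text{for some }a\in\AComm(F).
\]
\end{Lemma}

\begin{proof}
Let $M$ be the kernel of the homomorphism $L\to\Z/2\Z$ that kills $B$ and sends $t$ to the generator. The Schreier transversal $\{1,t\}$ gives
\[
M=\la t^2\ra*B*tBt^{-1}.
\]
Let $\tau\in\Aut(M)$ agree with $\sigma$ on $B$ and fix the other two factors pointwise. Put $a=[\tau]\in\AComm(F)$, and note that $a^{-1}=a$.

The element $tat^{-1}$ is represented by the automorphism $\tau'(u)=t\,\tau(t^{-1}ut)\,t^{-1}$ of $M$. For $b\in B$ we have the following values:
\[
\begin{array}{c|ccc}
u & t^2 & b & tbt^{-1}\\ \hline
\tau(u) & t^2 & \sigma(b) & tbt^{-1}\\
\tau'(u) & t^2 & b & t\sigma(b)t^{-1}\\
\sigma(u) & t^2 & \sigma(b) & t\sigma(b)t^{-1}
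\end{array}
\]
Here $\tau'(b)=b$ because $\tau$ fixes $t^{-1}bt=t^{-2}(tbt^{-1})t^2$; the other entries are immediate. Thus $\sigma$ and $\tau\tau'$ agree on $M$, and $[\sigma]=a\cdot tat^{-1}=ata^{-1}t^{-1}$.
\end{proof}

\begin{Proposition}\label{prop:inner}
Let $N$ be a subgroup of $\Comm(F)$ normalized by $\AComm(F)$, and let $L$ be a finite index subgroup of $F$ with $\rk(L)\geq3$. If $N$ contains $L$, then it contains $\uAut(L)$.
\end{Proposition}

\begin{proof}
Fix a basis $X$ of $L$. By Theorem~\ref{thm:nielsen}, $\Aut(L)$ is generated by the maps $\varepsilon_y$ and $\varepsilon_y\rho_{xy}$, for distinct $x,y\in X$. Both are involutions, the second being $x\mapsto xy^{-1}$, $y\mapsto y^{-1}$.

Let $\sigma$ be either of them, and choose $t\in X\setminus\{x,y\}$. Then $\sigma$ fixes $t$ and preserves $B=\la X\setminus\{t\}\ra$. By Lemma~\ref{lem:key}, $[\sigma]=(ata^{-1})\,t^{-1}$ with $a\in\AComm(F)$. Both factors lie in $N$, since $t$ does.
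\end{proof}

\section{Normal subgroups of $\Comm(F)$}

\subsection{Simplicity of $\AComm(F)$}

\begin{Theorem}\label{thm:simple}
If a non-trivial subgroup $N$ of $\Comm(F)$ is normalized by $\AComm(F)$, then $\AComm(F)\subseteq N$.
\end{Theorem}

\begin{proof}
Take a non-trivial element $c=[\varphi]$ of $N$, and an element $u$ of the domain of $\varphi$ with $\varphi(u)\neq u$. By \eqref{eq:conj},
\[
g=\varphi(u)u^{-1}=c\cdot(uc^{-1}u^{-1})
\]
is a non-trivial element of $N\cap F$.

By Lemma~\ref{lem:hall}, $g$ belongs to a basis of a finite index subgroup $H$. Every permutation of this basis extends to an automorphism of $H$. Hence, by \eqref{eq:conj}, every member of the basis is conjugate to $g$ under $\uAut(H)$, and so $H\subseteq N$.

Now let $K$ be any finite index subgroup of $F$, and choose $L\subseteq H\cap K$ as in Lemma~\ref{lem:char}(a). Since $L\subseteq N$, Proposition~\ref{prop:inner} gives $\uAut(K)\subseteq\uAut(L)\subseteq N$.
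\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}(1)]
The group $\AComm(F)$ is non-trivial, as it contains $F$. By Theorem~\ref{thm:simple}, it is simple and lies in every non-trivial normal subgroup of $\Comm(F)$. It is itself normal by Lemma~\ref{lem:char}(b), so it is the monolith.
\end{proof}

\subsection{Non-simplicity of $\Comm(F)$}
Write $\ell(Q)$ for the composition length of a finite group $Q$. By the Jordan--H\"older theorem, $\ell(Q)=\ell(R)+\ell(Q/R)$ for every normal subgroup $R$ of $Q$. The next definition imitates the formula $[G:U]=|G/K|/|U/K|$.

\begin{Definition}
Let $U$ be a finite index subgroup of a group $G$. Choose a finite index normal subgroup $K$ of $G$ contained in $U$, and set
\[
\ell(G:U)=\ell(G/K)-\ell(U/K)\in\Z .
\]
\end{Definition}

Replacing $K$ by a smaller choice $K'$ adds $\ell(K/K')$ to both terms. Since the intersection of two choices is again a choice, $\ell(G:U)$ does not depend on $K$. It therefore depends only on the isomorphism type of the pair $(G,U)$. If $W\subseteq U$ also has finite index, then using a single $K\subseteq W$ for all three pairs gives
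\begin{equation}\label{eq:tower}
\ell(G:W)=\ell(G:U)+\ell(U:W).
\end{equation}

\begin{Proposition}\label{prop:delta}
For any group $G$, the formula
\[
\delta([\varphi])=\ell(G:V)-\ell(G:U),\qquad\text{where }\varphi\colon U\to V,
\]
defines a homomorphism $\delta\colon\Comm(G)\to\Z$ that vanishes on $\AComm(G)$.
\end{Proposition}

\begin{proof}
Restrict $\varphi$ to a finite index subgroup $W$ of $U$. By \eqref{eq:tower}, this adds $\ell(V:\varphi(W))$ to the first term and $\ell(U:W)$ to the second. These numbers are equal because $\varphi$ is an isomorphism, so $\delta$ is well defined.

After restriction, any two elements of $\Comm(G)$ have representatives of the form $\varphi\colon U\to V$ and $\psi\colon V\to W$. The formula then gives $\delta([\psi\varphi])=\delta([\psi])+\delta([\varphi])$. Finally, $\delta$ vanishes on each $\uAut(H)$, since there we can take $U=V=H$.
\end{proof}

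\begin{proof}[Proof of Theorem~\ref{thmA}(2)]
As in \cite[\S3.1]{LB}, we compare a simple quotient with a cyclic quotient of the same order. The groups $\Alt(5)$ and $\Z/60\Z$ are $2$-generated, so $F$ has normal subgroups $U$ and $V$ with $F/U\cong\Alt(5)$ and $F/V\cong\Z/60\Z$. Both have index $60$, so by \eqref{eq:schreier} there is an isomorphism $\varphi\colon U\to V$. We have
\[
\delta([\varphi])=\ell(\Z/60\Z)-\ell(\Alt(5))=4-1=3 .
\]
Thus $\delta$ has infinite image, and $\AComm(F)\subseteq\ker\delta$ has infinite index. Moreover, $\delta$ maps every finite index subgroup of $\Comm(F)$ onto an infinite cyclic group, so no such subgroup is simple.
\end{proof}

\begin{Remark}
The last proof applies unchanged to the fundamental group of a closed orientable surface of genus at least $2$, a case also treated in \cite{BELRVW}. Indeed, such a group maps onto a free group of rank $2$, and its subgroups of a given finite index are all isomorphic. Also, one may replace $\ell(Q)$ throughout by the multiplicity of a fixed simple group $S$ among the composition factors of $Q$. Proposition~\ref{prop:delta} then yields the homomorphism $d^G_S$ of \cite[\S2]{LB}.
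\end{Remark}

\end{document}
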